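\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\dw}{\mathbf{d}_2}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Sharp compound Poisson process approximation for $\beta$-mixing input in large windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe the exceedances of a stabilizing statistic of an exponentially $\beta$-mixing point process in a cube of volume $n$. If they have intensity $\gamma$, we show that their Wasserstein distance to a Poisson cluster process is $O((1\wedge n\gamma)\gamma\log^d(1/\gamma))$ for all $n\le\exp(\gamma^{-c})$, and that this order is optimal. The bound does not grow with the mean number of exceedances, and nothing is assumed about the cluster size distribution. A compound Poisson approximation follows. As an application, we find the exact rate of convergence for the small angles of the Poisson--Delaunay tessellation.
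\end{abstract}
\maketitle

\section{Introduction}

Many questions on extremes in stochastic geometry concern a point process of the form
\begin{equation}\label{eq:X}
X_n=\sum_{\xx\in\xi^k_{\neq}}g_n(\xx,\xi)\,\delta_{z(\xx)}.
\end{equation}
Here $\xi$ is a stationary point process in $\R^d$, $z$ is a translation-covariant center function, and the translation-invariant indicator $g_n$ selects the exceedances. Restricting $X_n$ to $W_n=[0,n^{1/d}]^d$ and shrinking $W_n$ to the unit cube gives a point process $\Xi_n$. We write $\gamma_n$ for the intensity of $X_n$ and $\lambda_n=n\gamma_n$. When exceedances come in clusters, one expects $\Xi_n$ to be close to a compound Poisson process.

For exponentially $\beta$-mixing $\xi$ and stabilizing $g_n$, Chenavier and Otto \cite[Theorem 3.2]{CO} state a bound in the Wasserstein distance $\dw$ of order
\[
e^{\lambda_n}\big(\lambda_n\gamma_n(\log n)^d+(\log n)^d/n\big),
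\]
plus a term measuring the fit of the parameters. The exponential factor comes from \cite{BM02} and confines the result to $\lambda_n\le\log n$. Declumping \cite{AGG90} avoids this factor, but gives errors that grow linearly in $\lambda_n$. For Poisson approximation, the error need not grow with the mean at all \cite{BH84,BB92,BWX00}. The same holds for compound Poisson approximation of i.i.d.\ sums, whatever the jump distribution \cite{Mi87}. Under dependence, the bounds of this kind that we know concern the total count and need monotonicity or smoothness conditions on the compound Poisson law \cite{BCL92,BU99,BV10}. Xia and Zhang \cite{XZ} obtain such bounds for processes by leaving the compound Poisson family.

Our main result (Theorem \ref{th:main}) removes the growth in $\lambda_n$ without such conditions. With $\ell_n=\log(1/\gamma_n)$, it bounds the $\dw$ distance from $\Xi_n$ to a Poisson cluster process and to a compound Poisson process by constant multiples of
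\[
(1\wedge\lambda_n)\,\gamma_n\ell_n^d
\qquad\text{and}\qquad
(1\wedge\lambda_n)\big(\gamma_n\ell_n^d+n^{-1/d}\ell_n\big),
\]
respectively, for all $n\le\exp(\gamma_n^{-1/(15d^2)})$. It needs neither correlation functions nor the second-order stabilization condition of \cite{CO}. The order $(1\wedge\lambda_n)\gamma_n\ell_n^d$ is optimal, even if the approximating cluster process may be chosen freely (Theorem \ref{th:lower}). We do not know whether the upper limit on $n$ can be removed.

A term of order $n^{-1/d}$ is the price of moving the points of a cluster to one place. Such a term occurs in the proof of \cite[Theorem 3.2]{CO} but not in its statement, and it cannot be omitted. For small Delaunay angles, we confirm the limit found in \cite[Theorem 4.3]{CO}, but the exact rate is $n^{-1/2}$ rather than the $O((\log n)^2/n)$ stated there (Theorem \ref{th:del}).

The proof has three parts. First, we show that a thick empty shell decouples its inside from its outside, by the duplication trick of statistical mechanics. This gives the clusters an approximate Papangelou intensity. Second, we use the interpolation behind Stein's method \cite{BB92}. Papangelou intensities have been compared in $L^1$ in \cite{SS14,DV18}; we compare them in $L^2$, in the spirit of the Fisher information bounds of \cite{KHJ05}, after coarsening locations as in \cite{XZ}. Third, for very large windows, we split at random those clusters that formed by coincidence.

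Section \ref{sec:prel} contains notation and the technical results. The approximation theorems are proved in Section \ref{sec:main}. Section \ref{sec:app} treats the lower bound and the Delaunay tessellation.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notions on point processes}

\subsubsection{Point processes and clusters}
Distances, balls and diameters refer to the maximum norm $\|\cdot\|$ unless stated otherwise. We write $A^s$ for the closed $s$-neighborhood of $A$, $|A|$ for its volume, and $\omega_A$ for the restriction of a measure $\omega$ to $A$. Point processes need not be simple. Constants $c,C>0$ may change from line to line, and depend only on $d$ unless stated otherwise.

A \emph{configuration} is a non-zero finite counting measure on $\R^d$. In geometric statements we identify it with its support. Its \emph{anchor} is its lexicographically smallest point, and $\theta_x$ is the translate of $\theta$ by $x$. The \emph{$r$-clusters} of a counting measure are its restrictions to the components of the graph that joins points at distance at most $r$.

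For a measure $\Lambda$ on configurations, the \emph{Poisson cluster process} $\Cl(\Lambda)$ is the sum of the atoms of a Poisson process with intensity measure $\Lambda$. If $\Lambda$ is the image of $\sum_i\pi_i\otimes\delta_i$ under $(x,i)\mapsto i\delta_x$, this is the compound Poisson process $\CP(\pi_1,\pi_2,\dots)$. A translation-invariant $\Lambda$ with locally finite anchor intensity factorizes as
\[
\int F\,\dd\Lambda=\iint F(\theta_x)\,\dd x\,\nu(\dd\theta),
\]
where the finite measure $\nu$ is carried by configurations anchored at the origin. We call $\nu$ the \emph{shape measure} of $\Lambda$.

\subsubsection{Beta-mixing}
Let $X$ be stationary with intensity $\gamma$. Let $\beta^X_{A,B}$ be the total variation distance between the law of $(X_A,X_B)$ and the product of its marginals. We denote by $\beta^X(s,u)$ the supremum of $\beta^X_{A,B}$ over Borel sets $A,B$ at distance at least $s$ in a common cube of side $u$. If $A_1,\dots,A_j$ lie in such a cube at mutual distance at least $s$, then by induction
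\begin{equation}\label{eq:occ}
\P\big(X(A_i)>0\text{ for all }i\big)\le\prod_{i\le j}\gamma|A_i|+(j-1)\beta^X(s,u).
\end{equation}

\subsubsection{Distances of point processes}
Let $d_0$ be the Euclidean distance truncated at $1$. For finite counting measures, let $d_1(\mu,\mu')=1$ if the total masses differ. Otherwise, let $d_1(\mu,\mu')$ be the smallest average $d_0$-length of a matching of their points. The distance $\dw$ between two point processes is the supremum of the difference of the means of $f$, over functions $f$ that are $1$-Lipschitz for $d_1$. We may take $0\le f\le1$. Thus $\dw\le\dtv$, and $\dw$ dominates the total variation distance between the total counts. We write $\dw^L$ for $\dw$ after shrinking space by the factor $L$.

\subsection{Technical results}\label{sec:tech}
Let $X$ be a stationary point process with intensity $\gamma\in(0,\infty)$. Fix $L,r>0$ and an integer $K\ge1$. Put $W=[0,L]^d$, $U=W^{10Kr}$ and
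\[
\eps=\gamma(Kr)^d,\qquad
\beta=\beta^X\Big(\frac r{4K},L+20Kr\Big),\qquad
\Delta=C_0^K\Big(1+\frac Lr\Big)^d\big((\gamma r^d)^K+\beta\big),
\]
where $C_0=C_0(d)$ is sufficiently large. We assume that $q:=4^d\eps\le1/2$.

A configuration is \emph{small} if it consists of one $r$-cluster and can be covered by $K$ closed balls of radius $r$. A small $\alpha$ satisfies $\diam\alpha\le3Kr$ and $|\alpha^r|\le K(4r)^d$, so
\[
v(\alpha):=\P(X(\alpha^r)=0)\ge1-q\ge1/2 .
\]
Let $\cN(X)$ be the family of small $r$-clusters of $X$, and let $\Lambda$ be its intensity measure, with shape measure $\nu$. Put $\Gamma(\dd\alpha)=\Lambda(\dd\alpha)/v(\alpha)$. The mass of $\nu$ is at most $\gamma$, and the configurations meeting a set $B$ have $\Lambda$-measure at most $\gamma|B|$.

\subsubsection{The Palm distribution of a cluster}
We partition $\R^d$ into half-open cubes of side $r/2$, called \emph{boxes}. A box meets at most one $r$-cluster. We use the fact that, in a graph of bounded degree, a given vertex lies in at most $C^j$ connected sets of at most $j$ vertices.

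\begin{lem}\label{lem:large}
With probability at least $1-\Delta$, all $r$-clusters of $X$ that meet $W$ are small.
\end{lem}

\begin{proof}
Suppose that $x_1\in W$ belongs to a cluster that is not small. By connectedness, we can choose $x_2,\dots,x_K$ in this cluster with $r<d(x_{j+1},\{x_1,\dots,x_j\})\le2r$. The boxes containing these points lie in $U$ at mutual distance at least $r/2$, and they form a connected set in a graph of degree at most $9^d$. There are at most $C^K(1+L/r)^d$ such sets of boxes, and \eqref{eq:occ} applies to each.
\end{proof}

The next lemma is the decoupling property of empty shells.

\begin{lem}\label{lem:void}
Let $S$ be a union of at most $5^dK$ boxes with $S^{r/2}\subset U$. Put $H=S^{r/2}\setminus S$ and $O=U\setminus S^{r/2}$, and let $X'$ be an independent copy of $X$. For every measurable $f$ with values in $[0,1]$,
\[
\Big|\E\Big[\big(f(X_S,X_O)-f(X_S,X'_O)\big)\one\{X(H)=0,\ X'(S^{r/2})=0\}\Big]\Big|
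\le10K\beta+(C\gamma r^d)^K .
\]
\end{lem}

\begin{proof}
Put $s=r/(4K)$, and cut $H$ into the layers $H_j=S^{js}\setminus S^{(j-1)s}$, $1\le j\le2K$, where $S^0:=S$. Let $I_j=\one\{(X+X')(H_j)>0\}$. The indicator in the statement equals $\one\{X'(S)=0\}\prod_j(1-I_j)$, and
\[
\prod_{j=1}^{2K}(1-I_j)=\sum_{j=1}^{2K}(-1)^{j-1}I_1\cdots I_{j-1}\prod_{l>j}(1-I_l)+I_1\cdots I_{2K}.
\]
The $j$th term of the sum does not involve $H_j$. It depends on $X$ and $X'$ only in $A=S^{(j-1)s}$ and $B=U\setminus S^{js}$, which are at distance at least $s$. Exchanging $X_B$ and $X'_B$ leaves this term and $X'(S)$ unchanged, and turns $f(X_S,X_O)$ into $f(X_S,X'_O)$. The law of $(X_A,X_B,X'_A,X'_B)$ is within $2\beta$ of a product law that is invariant under the exchange. Hence the $j$th term contributes at most $4\beta$.

For the last term, apply \eqref{eq:occ} to $X+X'$, whose mixing coefficient is at most $2\beta$, and to the $K$ odd layers. By the inequality of arithmetic and geometric means,
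\[
\E[I_1\cdots I_{2K}]\le(2\gamma|H|/K)^K+2K\beta .
\]
Since $|H|\le CKr^d$, the claim follows.
\end{proof}

Thus, seen from one of its clusters, the rest of $X$ behaves like $X$ conditioned to leave room for that cluster.

\begin{prop}\label{pr:palm}
Let $F(\alpha,\omega)\in[0,1]$ be measurable, depend on $\omega$ only through $\omega_U$, and vanish unless $\alpha$ meets $W^{2r}$. Then
\begin{equation}\label{eq:palm}
\Big|\E\sum_{\alpha\in\cN(X)}F(\alpha,X-\alpha)-\int\E\big[F(\alpha,X)\one\{X(\alpha^r)=0\}\big]\,\Gamma(\dd\alpha)\Big|\le\Delta .
\end{equation}
\end{prop}

\begin{proof}
Let $S(\alpha)$ be the union of the boxes meeting $\alpha$. For small $\alpha$ meeting $W^{2r}$, it consists of at most $5^dK$ boxes, it takes at most $C^K(1+L/r)^d$ values, and $S(\alpha)^{r/2}\subset\alpha^r\subset U$. Fix one value $S$ and set
\[
f(\alpha,\omega)=\one\{\alpha\text{ is small},\ S(\alpha)=S,\ \omega(\alpha^r)=0\}\,F(\alpha,\omega).
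\]
The clusters with $S(\alpha)=S$ contribute exactly $f(X_S,X_O)\one\{X(H)=0\}$ to the sum in \eqref{eq:palm}. Apply Lemma \ref{lem:void}, divide by $\P(X(S^{r/2})=0)\ge1/2$, and sum over $S$. This gives \eqref{eq:palm} with error $\Delta/2$ and with $\Gamma$ replaced by
\[
\Gamma'(\dd\alpha)=\sum_S\one\{\alpha\text{ is small},\ S(\alpha)=S\}\,
\frac{\P(X_S\in\dd\alpha,\ X(S^{r/2}\setminus S)=0)}{\P(X(S^{r/2})=0)} .
\]
Now apply this version to the function $\alpha\mapsto\E[F(\alpha,X)\mid X(\alpha^r)=0]$, which does not depend on $\omega$. It says that the integrals in \eqref{eq:palm} with respect to $\Gamma$ and $\Gamma'$ differ by at most $\Delta/2$.
\end{proof}

\subsubsection{A general upper bound for Poisson cluster approximation}
We use the Mecke equation and the perturbation formula for Poisson processes \cite[Chapters 4 and 19]{LP}. Let $\zeta_t$ be a Poisson process with finite intensity measure $t\pi$, let $0\le h\le1$, and put $D_\alpha h(\mu)=h(\mu+\delta_\alpha)-h(\mu)$. The perturbation formula states that $\frac{\dd}{\dd t}\E h(\zeta_t)=\int\E D_\alpha h(\zeta_t)\,\pi(\dd\alpha)$. For $u\in L^2(\pi)$, the Mecke equation gives
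\[
t\int u(\alpha)\,\E D_\alpha h(\zeta_t)\,\pi(\dd\alpha)
=\operatorname{Cov}\Big(h(\zeta_t),\int u\,\dd\zeta_t\Big)\le\tfrac12\sqrt t\,\|u\|_{L^2(\pi)}.
\]
Therefore
\begin{equation}\label{eq:L2}
\big\|\E D_{\cdot}h(\zeta_t)\big\|_{L^2(\pi)}\le\frac1{2\sqrt t}.
\end{equation}

Let $\cA$ be the set of small configurations meeting $W$. For a counting measure $\mu$ on $\cA$, put $\Sigma\mu=\sum_{\alpha\in\mu}\alpha_W$.

\begin{prop}\label{pr:stein}
Let $\Lambda^*$ be a translation-invariant measure on small configurations, with finite shape measure $\nu^*$ and restriction $\pi$ to $\cA$, and let $\Psi^*=\Cl(\Lambda^*)$. Let $N$ be a point process on $\cA$ with a bounded number of atoms, and let $Y$ be a bounded measurable random field on $\cA$. Assume that, for all measurable $F$ with values in $[0,1]$,
\begin{equation}\label{eq:pap}
\Big|\E\sum_{\alpha\in N}F(\alpha,N-\delta_\alpha)-\E\int F(\alpha,N)(1-Y(\alpha))\,\pi(\dd\alpha)\Big|\le\Delta^* .
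\end{equation}

\textup{(i)} We have $\dtv(\Sigma N,\Psi^*_W)\le2\Delta^*+\int\E|Y|\,\dd\pi$.

\textup{(ii)} Suppose that $Y$ is a finite sum of bounded fields $Z$, each of which satisfies, for $\theta_x,\theta_y\in\cA$,
\[
\E|Z(\theta_x)|\le p,\qquad
|\E Z(\theta_x)Z(\theta_y)|\le c_\infty+\sum_ic_i(\theta)\one\{\|x-y\|\le\rho_i\},
\]
where $\rho_i\ge\diam\theta$ whenever $c_i(\theta)>0$. Put $\sigma^2=\sum_i\rho_i^d\int c_i\,\dd\nu^*$ and choose $J_0\ge1$. All these quantities may depend on $Z$. Then
\[
\dw^L(\Sigma N,\Psi^*_W)\le2\Delta^*+C\sum_Z\Big(\frac p{J_0}+\sigma J_0^{d/2}+\sqrt{c_\infty\pi(\cA)}\Big).
\]
\end{prop}

\begin{proof}
Let $h(\mu)=f(\Sigma\mu)$, where $f$ is a test function for the distance considered, with values in $[0,1]$. Let $\mu^{(t)}$ arise from $\mu$ by deleting each atom independently with probability $t$, and put $G_t(\alpha,\mu)=\E D_\alpha h(\mu^{(t)}+\zeta_t)$. Differentiating $\E h(N^{(t)}+\zeta_t)$ gives
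\[
\E h(\zeta_1)-\E h(N)=\int_0^1\E\Big[\int G_t(\alpha,N)\,\pi(\dd\alpha)-\sum_{\alpha\in N}G_t(\alpha,N-\delta_\alpha)\Big]\dd t .
\]
Since $|G_t|\le1$, \eqref{eq:pap} yields
\begin{equation}\label{eq:interp}
|\E h(\zeta_1)-\E h(N)|\le2\Delta^*+\int_0^1\big|\E\langle G_t(\cdot,N),Y\rangle\big|\,\dd t,
\end{equation}
with the scalar product of $L^2(\pi)$. As $\Sigma\zeta_1$ has the law of $\Psi^*_W$, this proves (i).

For (ii), we average over locations in a way that preserves the part of a cluster inside $W$. Fix an integer $J\ge1$ and a shape $\theta$, and put $D=\diam\theta$. If $L>2D$, cut $[D,L-D]$ into $J$ equal intervals. Let $k_\theta(u,\cdot)$ be the uniform distribution on the interval containing $u$, and let $k_\theta(u,\cdot)=\delta_u$ if there is none. Define
\[
\Pi\varphi(\theta_x)=\int\varphi(\theta_y)\prod_{l=1}^dk_\theta(x_l,\dd y_l).
\]
For each $y$ in this integral, $\|y-x\|\le L/J$, and $(\theta_y)_W$ is the translate of $(\theta_x)_W$ by $y-x$. Indeed, in a coordinate where $x$ and $y$ differ, neither configuration leaves $[0,L]$. In particular, $\Pi$ is an orthogonal projection in $L^2(\pi)$. We write
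\[
\langle G_t,Z\rangle=\langle G_t-\Pi G_t,Z\rangle+\langle G_t,\Pi Z\rangle .
\]

By the Lipschitz property of $f$, for every $\mu$,
\[
|G_t(\alpha,\mu)-\Pi G_t(\alpha,\mu)|\le\frac{\sqrt d}J\,w_t(\alpha),
\qquad w_t(\alpha):=\E\frac{\alpha(W)}{\alpha(W)+(\Sigma\zeta_t)(W)} .
\]
The Mecke equation gives $t\int w_t\,\dd\pi=\P(\zeta_t\ne0)\le1$. Hence $\E|\langle G_t-\Pi G_t,Z\rangle|\le\sqrt d\,p/(Jt)$.

Next, $\|G_t(\cdot,\mu)\|_{L^2(\pi)}\le1/(2\sqrt t)$ for every $\mu$, by \eqref{eq:L2} and Jensen's inequality. If $\theta_x\in\cA$, then $x\in[-D,L+D]^d$. Moreover, for $\rho\ge D$,
\[
\int_{-D}^{L+D}k_\theta(u,[u-\rho,u+\rho])\,\dd u\le4D+2\rho J\le6\rho J .
\]
Therefore $\E\|\Pi Z\|^2_{L^2(\pi)}=\E\langle Z,\Pi Z\rangle\le(6J)^d\sigma^2+c_\infty\pi(\cA)$.

Choosing $J=\lceil J_0t^{-1/(2d)}\rceil$, we obtain
\[
|\E\langle G_t,Z\rangle|\le C\Big(\frac p{J_0}t^{-1+1/(2d)}+\sigma J_0^{d/2}t^{-3/4}+\sqrt{c_\infty\pi(\cA)}\,t^{-1/2}\Big).
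\]
All three powers of $t$ are integrable on $(0,1)$, so (ii) follows from \eqref{eq:interp}.
\end{proof}

The last lemma allows one to change the parameters of the approximating process.

\begin{lem}\label{lem:comp}
Let $\Lambda',\Lambda''$ be finite measures on configurations. Then $\dtv(\Cl(\Lambda'),\Cl(\Lambda''))$ is at most the mass of $|\Lambda'-\Lambda''|$. If $\Lambda''$ dominates the image of $m\,\mathsf{Leb}_{[0,1]^d}$ under $x\mapsto\delta_x$, then
\[
\dw(\Cl(\Lambda'),\Cl(\Lambda''))\le3m^{-1/2}\int\alpha(\R^d)\,|\Lambda'-\Lambda''|(\dd\alpha).
\]
\end{lem}

\begin{proof}
Let $\Phi_t=\Cl((1-t)\Lambda'+t\Lambda'')$. The derivative of $\E f(\Phi_t)$ is $\int\E[f(\Phi_t+\alpha)-f(\Phi_t)]\,(\Lambda''-\Lambda')(\dd\alpha)$, which proves the first claim. For the second, $\Phi_t$ has as an independent summand a Poisson process $P_t$ of intensity $tm$ on $[0,1]^d$. For fixed $\mu$, adding a uniform point changes $\E f(\mu+P_t)$ by at most $\frac12(tm)^{-1/2}$, by \eqref{eq:L2}. Moving this point to a prescribed position costs at most $\E[1/(1+P_t(\R^d))]\le(tm)^{-1/2}$. Add the points of $\alpha$ one at a time, and integrate over $t$.
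\end{proof}

\section{Process approximation for stabilizing statistics}\label{sec:main}

\subsection{Poisson cluster approximation}
We keep the setting of Section \ref{sec:tech}. No particular rate of mixing is assumed here.

\begin{thm}\label{th:A}
Let $\Psi=\Cl(\Lambda)$. Then
\[
\dtv(X_W,\Psi_W)\le C(\gamma L^d\eps+\Delta),\qquad\dw^L(X_W,\Psi_W)\le C(\eps+\Delta).
\]
\end{thm}

\begin{proof}
Let $N$ consist of the small clusters of $X$ that meet $W$. It is a function of $X_U$, and $\P(\Sigma N\ne X_W)\le\Delta$ by Lemma \ref{lem:large}. Deleting a cluster does not affect the others. Hence Proposition \ref{pr:palm} gives \eqref{eq:pap} with $\Lambda^*=\Lambda$, $\Delta^*=\Delta$ and
\[
Y(\alpha)=1-\one\{X(\alpha^r)=0\}/v(\alpha).
\]
This field is centered, and both $\E|Y(\alpha)|$ and $\E Y(\alpha)^2$ are at most $2q$. As $\Lambda(\cA)\le\gamma L^d$, Proposition \ref{pr:stein}(i) gives the first bound.

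If $\|x-y\|>6Kr$, then $|\E Y(\theta_x)Y(\theta_y)|\le4\beta$. We may therefore use Proposition \ref{pr:stein}(ii) with $p=c_1=2q$, $\rho_1=6Kr$, $c_\infty=4\beta$ and $J_0=1$. We get $\sigma\le C\eps$ and $c_\infty\Lambda(\cA)\le4\beta\gamma L^d\le4\eps\Delta$, which proves the second bound.
\end{proof}

To keep $\Delta$ small in a large window, $K$ and $r$ must grow with $L$. Independent clusters that happen to be within distance $r$ are then merged, which causes the error $\eps$. The next theorem undoes most of these mergers, and replaces $r$ in the leading term by a local mixing distance $b$.

\begin{thm}\label{th:B}
Let $0<b\le r/2$ be such that $\beta_0:=\beta^X(b/8,10r)\le(\gamma b^d)^3$. There is a translation-invariant measure $\tilde\Lambda\le2\Lambda$ such that $\tilde\Psi=\Cl(\tilde\Lambda)$ satisfies
\[
\dw^L(X_W,\tilde\Psi_W)\le C\big(\gamma b^d+\eps^{1+1/(4d)}+\sqrt\Delta\big).
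\]
\end{thm}

\begin{proof}
We may assume that $\Delta\le1$.

\emph{Step 1: random splitting.}
Call a configuration \emph{tight} if its diameter is at most $b$. Call $(a,a')$ a \emph{couple} if $a$ and $a'$ are tight and $b<d(a,a')\le r$. Then $a+a'$ is small, is not tight, and determines $\{a,a'\}$. For a set $E$ of couples, put
\[
\Gamma_2(E)=\int\#\{(a,a')\in E:a+a'=\alpha\}\,\Gamma(\dd\alpha),
\]
and define $\Lambda_2\le\Gamma_2$ in the same way from $\Lambda$. Write the minimum of the measures $\Gamma_2$ and $\Gamma\otimes\Gamma$ as
\[
\phi(a,a')\,\Gamma(\dd a)\Gamma(\dd a')=\chi(a+a')\,\Gamma_2(\dd(a,a')).
\]
We take the densities $\phi,\chi\in[0,1]$ translation-invariant and $\phi$ symmetric. They are zero outside couples and sums of couples, respectively.

Independently for each cluster $a+a'\in\cN(X)$, replace it by $a$ and $a'$ with probability $\chi(a+a')$. Let $\tilde N$ consist of the resulting configurations that meet $W$. As before, $\P(\Sigma\tilde N\ne X_W)\le\Delta$.

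Given $F$ as in \eqref{eq:pap}, let $\bar F(\alpha,\omega)$ be the mean of $F(\alpha,\tilde N)$ over the splitting when $X=\omega$, and let $\bar F(\alpha,\omega)=0$ for $\alpha\notin\cA$. If $a$ is deleted from a cluster $a+a'$, then $a'$ becomes a tight cluster, which is never split. Hence
\begin{multline*}
\E\sum_{\alpha\in\tilde N}F(\alpha,\tilde N-\delta_\alpha)=\E\sum_{\alpha\in\cN(X)}(1-\chi(\alpha))\bar F(\alpha,X-\alpha)\\
+\E\sum_{a+a'\in\cN(X)}\chi(a+a')\big(\bar F(a,X-a)+\bar F(a',X-a')\big).
\end{multline*}
We apply Proposition \ref{pr:palm} to both terms on the right. Up to an error $2\Delta$, the second equals $\int\E[F'(a',X)\one\{X((a')^r)=0\}]\,\Gamma(\dd a')$, where
\[
F'(a',\omega)=\int\phi(a,a')\bar F(a,\omega+a')\one\{\omega(a^r)=0\}\,\Gamma(\dd a)\le2q\le1 .
\]
The function $F'$ vanishes unless $a'$ meets $W^{2r}$. By Proposition \ref{pr:palm} again, the last integral is within $\Delta$ of $\E\sum_{a'\in\cN(X)}F'(a',X-a')$. Altogether,
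\[
\Big|\E\sum_{\alpha\in\tilde N}F(\alpha,\tilde N-\delta_\alpha)-\E\int_{\cA}F(\alpha,\tilde N)\varrho(\alpha)(1-\chi(\alpha))\,\Gamma(\dd\alpha)\Big|\le4\Delta,
\]
where
\[
\varrho(\alpha)=\one\{X(\alpha^r)=0\}+\sum_{a'\in\cN(X)}\phi(\alpha,a')\one\{(X-a')(\alpha^r)=0\}.
\]
At most one term in $\varrho(\alpha)$ is non-zero, so $\varrho\le1$. Also $\E\varrho\ge v\ge1/2$. Thus \eqref{eq:pap} holds for $\tilde N$ with
\[
\Lambda^*=\tilde\Lambda:=(1-\chi)(\E\varrho)\,\Gamma\le2\Lambda,\qquad Y=1-\varrho/\E\varrho,\qquad\Delta^*=4\Delta .
\]

\emph{Step 2: the leading part of $1-\varrho$.}
Write $1-\varrho=M+R$, where $M(\alpha)=\one\{\alpha\text{ is tight},\ X(\alpha^b)>0\}$. If $M=1$ then $\varrho=0$, so $0\le R(\alpha)\le\one\{X(\alpha^r)>0\}$. We claim that
\begin{equation}\label{eq:R}
\int\E R(\theta)\,\nu(\dd\theta)\le C\gamma\eps^2 .
\end{equation}
Put $\eps_0=\gamma r^d\le\eps$ and $Q=[0,r)^d$, and partition space into \emph{cells} of side $b/16$. By \eqref{eq:occ}, any $j\in\{2,3\}$ cells at mutual distance at least $b/8$ in a cube of side $10r$ are all occupied with probability at most $3(\gamma b^d)^j$. In particular,
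\begin{equation}\label{eq:two}
\P(\text{a given cube of side $8r$ contains two points at distance more than }b/2)\le C\eps_0^2 .
\end{equation}

A cluster that is not tight has a point whose distance to the anchor lies in $(b/2,b/2+r]$, and $Q$ contains at most one anchor. So the shapes that are not tight have $\nu$-measure at most $Cr^{-d}\eps_0^2=C\gamma\eps_0$. Since $\E R\le q$, they contribute at most $C\gamma\eps^2$ to \eqref{eq:R}.

Let $a$ be tight, and suppose that $R(a)>0$ and that $a^{3r}$ contains no two points of $X$ at distance more than $b$. Then the points of $X$ in $a^{3r}$ form a cluster $a'$ such that $(a,a')$ is a couple, and $R(a)=1-\phi(a,a')$. By \eqref{eq:two}, the tight shapes therefore contribute at most
\[
C\gamma\eps_0^2+r^{-d}\int_{\mathcal P}(1-\phi)\,\dd\Gamma^{\otimes2}
=C\gamma\eps_0^2+r^{-d}\sup_{E\subset\mathcal P}\big(\Gamma^{\otimes2}(E)-\Gamma_2(E)\big),
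\]
where $\mathcal P$ is the set of couples $(a,a')$ with $a$ anchored in $Q$. We have $\Gamma\le(1+C\eps_0)\Lambda$ on tight configurations, and $\Lambda^{\otimes2}(\mathcal P)\le C\eps_0^2$. It thus suffices to prove that
\begin{equation}\label{eq:couple}
\Lambda^{\otimes2}(E)\le\Lambda_2(E)+C\eps_0^3,\qquad E\subset\mathcal P .
\end{equation}

Partition $E$ into sets $E_{S,T}$ according to the unions $S$ and $T$ of the cells meeting $a$ and $a'$. There are at most $C(r/b)^{2d}$ choices of $(S,T)$, and $d(S^{b/4},T^{b/4})\ge b/8$. If $a$ is a cluster of $X$, then $a=X_{S^{b/4}}$, and similarly for $a'$. With an independent copy $X'$, we get
\[
\Lambda^{\otimes2}(E_{S,T})\le\P\big((X_{S^{b/4}},X'_{T^{b/4}})\in E_{S,T}\big)
\le\P\big((X_{S^{b/4}},X_{T^{b/4}})\in E_{S,T}\big)+\beta_0 .
\]
On the last event, either the sum of the two configurations is a cluster, or $X$ has a further point within distance $r$ of it. The first case has probability at most $\Lambda_2(E_{S,T})$. In the second case, all cells of $S$ and $T$ are occupied, and so is one of at most $C(r/b)^d$ cells at distance at least $b/8$ from $S\cup T$. This has probability at most $C(r/b)^d(\gamma b^d)^3$. Summing over $(S,T)$ proves \eqref{eq:couple}, and hence \eqref{eq:R}.

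\emph{Step 3: conclusion.}
We apply Proposition \ref{pr:stein}(ii) to $Y=Z_M+Z_R$, where $Z_M=(M-\E M)/\E\varrho$ and $Z_R=(R-\E R)/\E\varrho$. For both fields we take $c_\infty=4\beta$, so that $c_\infty\tilde\Lambda(\cA)\le C\Delta$.

The field $Z_M$ vanishes unless $\alpha$ is tight, and $Z_M(\alpha)$ depends only on $X$ in $\alpha^b$. On tight shapes we take $p=c_1=C\gamma b^d$, $\rho_1=4b$, $c_2=4\beta_0$ and $\rho_2=4r$. Then
\[
\sigma^2\le C(\gamma^2b^{2d}+\gamma r^d\beta_0)\le C(\gamma b^d)^2 .
\]
With $J_0=1$, this field contributes at most $C(\gamma b^d+\sqrt\Delta)$.

The variable $Z_R(\alpha)$ depends only on $X$ in $\alpha^{3r}$. We take $p=4q$, $c_1(\theta)=4\E R(\theta)$ and $\rho_1=10Kr$. By \eqref{eq:R}, $\sigma^2\le C\eps^3$. With $J_0=\eps^{-1/(2d)}$, this field contributes at most $C(\eps^{1+1/(2d)}+\eps^{5/4}+\sqrt\Delta)$.
\end{proof}

\subsection{Compound Poisson approximation}
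We return to \eqref{eq:X}, with $\ell_n=\log(1/\gamma_n)$. We assume that, for some $\kappa\ge1$,
\begin{equation}\tag{\textbf{E}}\label{eq:E}
\beta^\xi(s,u)\le\kappa u^\kappa e^{-s/\kappa},\qquad s>0,\ u\ge2 .
\end{equation}
This follows from the exponential decay of dependence of \cite{CX}, which is the assumption in \cite{CO}. That property gives such a bound for $s$ above a multiple of $\log u$, and for smaller $s$ the right-hand side exceeds $1$ if $\kappa$ is large.

We also assume that $g_n$ has a translation-invariant stabilization radius $R_n(\xx,\omega)$. This means that, for each $s$, the function $g_n\one\{R_n\le s\}$ vanishes unless $\xx$ lies in the ball of radius $s$ around $z(\xx)$, and depends on $\omega$ only in this ball. Let $\delta_n(s)$ be the intensity of the exceedances with $R_n>s$. We require that
\begin{equation}\tag{\textbf{S}}\label{eq:S}
\delta_n(s)\le\kappa e^{-s/\kappa},\qquad s\ge\ell_n .
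\end{equation}
For large $n$, this follows from the first-order stabilization condition of \cite{CO} whenever $\gamma_n\le n^{-1/2}$. That range includes all cases in which their bound is informative.

\begin{thm}\label{th:main}
Assume \eqref{eq:E} and \eqref{eq:S}. There are $c,C>0$, depending only on $d$ and $\kappa$, with the following property. If $0<\gamma_n\le c$ and $1\le n\le\exp(\gamma_n^{-1/(15d^2)})$, then there is a stationary Poisson cluster process $\Cl(\Lambda^*)$ whose rescaled restriction $\Psi_n$ to $W_n$ satisfies
\begin{equation}\label{eq:main1}
\dw(\Xi_n,\Psi_n)\le C(1\wedge\lambda_n)\,\gamma_n\ell_n^d .
\end{equation}
Moreover, with $\pi_i(B)=i^{-1}\int\one\{\alpha(W_n)=i\}\,\alpha(n^{1/d}B)\,\Lambda^*(\dd\alpha)$ for $B\subset[0,1]^d$,
\begin{equation}\label{eq:main2}
\dw(\Xi_n,\CP(\pi_1,\pi_2,\dots))\le C(1\wedge\lambda_n)\big(\gamma_n\ell_n^d+n^{-1/d}\ell_n\big).
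\end{equation}
If $n\le\gamma_n^{-A}$, and the constants may also depend on $A\ge1$, one can take for $\Lambda^*$ the intensity measure of the small $r$-clusters of $X_n$, with $K=\lceil A\rceil+4$ and $r=C_1\ell_n$. In that case
\begin{equation}\label{eq:main3}
\dtv(\Xi_n,\Psi_n)\le C\lambda_n\gamma_n\ell_n^d .
\end{equation}
\end{thm}

The bound \eqref{eq:main3} passes to every Borel subwindow by restriction. Other parameters $\pi_i$ can be substituted by means of Lemma \ref{lem:comp}.

\begin{proof}
We drop the index $n$ from $X_n,\gamma_n,\ell_n,\lambda_n$, and put $L=n^{1/d}$. The process of exceedances with $R_n\le s$ differs from $X$ on a cube of side $u$ with probability at most $u^d\delta_n(s)$. Its restriction to a set $B$ is a function of $\xi_{B^s}$. Hence, for $s\ge\ell$ and $u\ge2$,
\begin{equation}\label{eq:transfer}
\beta^X(3s,u)\le\beta^\xi(s,u+2s)+3u^d\delta_n(s)\le Cu^Ce^{-s/C}.
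\end{equation}
Below, $C_1$ and $C_2$ are large constants, and $c$ is chosen small after them.

\emph{The case $n\le\gamma^{-A}$.} With $K$ and $r$ as in the statement, $\eps\le C\gamma\ell^d$. We have $\beta\le\gamma^{A+3}$ by \eqref{eq:transfer}, and $(\gamma r^d)^K\le C\gamma^{A+3}$. Thus $\Delta\le C\gamma^3\le C(1\wedge\lambda)\gamma$. Theorem \ref{th:A} gives \eqref{eq:main3} and, since $\dw\le\dtv$, also \eqref{eq:main1}.

\emph{The case $n>\gamma^{-2d}$.} Here $\lambda\ge1$. Take $K=\lceil\log n\rceil\ge2d\ell$, $r=C_1K^2$ and $b=C_2\ell\le r/2$. The upper limit on $n$ gives $Kr\le C\gamma^{-1/(5d^2)}$. Consequently $\eps\le C\gamma^{1-1/(5d)}$, and
\[
\eps^{1+1/(4d)}\le C\gamma^{1+(d-1)/(20d^2)}\le C\gamma .
\]
As $10r\le1/\gamma$, \eqref{eq:transfer} gives $\beta_0\le\gamma^3\le(\gamma b^d)^3$. It also gives $C_0^K\beta\le n^{-3}$, because $r/(4K)\ge C_1(\log n)/4$. Since $C_0\eps\le e^{-3}$, we obtain $\Delta\le2^{d+1}n^{-2}\le\gamma^2$. Now \eqref{eq:main1} follows from Theorem \ref{th:B}, with $\Lambda^*=\tilde\Lambda$.

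The two cases, with $A=2d$, cover all $n$. To prove \eqref{eq:main2}, move all points of each cluster of $\Psi_n$ to one of them, chosen uniformly. The result is $\CP(\pi_1,\pi_2,\dots)$. The mean $d_1$-cost is at most
\[
CKrn^{-1/d}\,\P(\Psi_n\ne0)\le C(1\wedge\lambda)Krn^{-1/d}.
\]
In the first case $Kr\le C\ell$. In the second, $Krn^{-1/d}\le Cn^{-1/(2d)}\le C\gamma$.
\end{proof}

\begin{rem}
The term $\Delta$ cannot be dropped from Theorem \ref{th:A}, even under finite-range dependence. Let $\eta$ be a Poisson process of small intensity $p$ on $\R$, and let $X$ consist of the endpoints of the components of $\bigcup_{x\in\eta}[x,x+1]$. Then $X([0,L])$ is odd with probability at most $2p$. For fixed $r$, however, one-point $r$-clusters have positive intensity, so $\Psi([0,L])$ is odd with probability tending to $1/2$ as $L\to\infty$. Whether some other Poisson cluster process always satisfies \eqref{eq:main1} for all $n$ remains open.
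\end{rem}

\section{Applications}\label{sec:app}

\subsection{A determinantal process and the optimality of the rate}
Let $\gamma$ be small and $\ell=\log(1/\gamma)$. Let $\xi$ be the determinantal process with kernel
\[
\mathsf K(x,y)=\gamma\prod_{l\le d}\big(1-|x_l-y_l|/\ell\big)_+ .
\]
It exists because the spectrum of this convolution operator lies in $[0,\gamma\ell^d]\subset[0,1]$. Restrictions of $\xi$ to sets at distance at least $\ell$ are independent, and for $s<\ell$ we have $\beta^\xi(s,u)\le2\gamma u^d\le2u^de^{-s}$. Thus $X_n=\xi$, that is $k=1$, $z(x)=x$ and $g_n\equiv1$, satisfies \eqref{eq:E} and \eqref{eq:S} with $\kappa=d+1$, whatever the value of $\gamma$.

\begin{thm}\label{th:lower}
For this process, if $\gamma\le c$ and $n\ge\ell^d$, every finite Poisson cluster process $\Phi$ satisfies
\[
\dw(\Xi_n,\Phi)\ge c(1\wedge\lambda_n)\,\gamma\ell^d .
\]
\end{thm}

\begin{proof}
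By \cite{HKPV}, $\xi(W_n)$ is a sum of independent Bernoulli variables whose parameters $p_j$ are the eigenvalues of $\mathsf K$ on $W_n$. Hence $p_j\le\gamma\ell^d$, $\sum_jp_j=\lambda_n$, and
\[
s_2:=\sum_jp_j^2=\iint_{W_n^2}\mathsf K^2\ge c\lambda_n\gamma\ell^d .
\]
Let $\varphi$ and $\psi$ be the characteristic functions of the total counts of $\Xi_n$ and $\Phi$. Let $t_0=1\wedge\lambda_n^{-1/2}$. With $w=e^{\mathrm it}-1$,
\[
\log\varphi(t)=\lambda_nw-\tfrac12s_2w^2+O(\gamma\ell^ds_2|w|^3).
\]
Since $e^{-\mathrm it/2}w=2\mathrm i\sin(t/2)$, it follows that $|\varphi(t)|\ge c$ and $\operatorname{Re}(e^{-\mathrm it/2}\log\varphi(t))\ge cs_2t^2$ on $[0,t_0]$.

On the other hand, $\log\psi(t)=\sum_{k\ge1}m_k(e^{\mathrm ikt}-1)$ with summable $m_k\ge0$. Therefore
\[
\int_0^{t_0}\operatorname{Re}\big(e^{-\mathrm it/2}\log\psi(t)\big)\,\dd t
=\sum_km_k\int_0^{t_0}\big(\cos((k-\tfrac12)t)-\cos(t/2)\big)\,\dd t\le0,
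\]
because $(\sin y)/y\le(\sin x)/x$ for $0<x\le1/2$ and $y\ge x$.

Put $\delta=\dw(\Xi_n,\Phi)$, so that $|\varphi-\psi|\le2\delta$. If $\delta$ exceeds a small constant, there is nothing to prove. Otherwise, the continuous logarithms of $\varphi$ and $\psi$ differ by at most $C\delta$ on $[0,t_0]$. Comparing the two integrals gives $C\delta\ge cs_2t_0^2$, which is the claim.
\end{proof}

\subsection{Small angles in the Poisson--Delaunay tessellation}
Let $\eta$ be a Poisson process of intensity $1$ in $\R^2$. Let $X_n$ consist of the circumcenters of the Delaunay triangles with an angle smaller than $v=\frac12\sqrt{\tau/n}$, each triangle being counted once. Let
\[
\Phi_\tau=\CP\big(\tfrac\tau2\mathsf{Leb}_{[0,1]^2},\tfrac\tau4\mathsf{Leb}_{[0,1]^2},0,\dots\big)
\]
be the limit identified in \cite{CO} for fixed $\tau$.

\begin{thm}\label{th:del}
Let $\tau_0>0$. There is $C=C(\tau_0)$ such that, for large $n$ and $\tau_0\le\tau\le n^{2/3}$,
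\[
\dw(\Xi_n,\Phi_\tau)\le C\Big(\sqrt{\tau/n}+\tau^{3/2}(\log n)^4/n\Big).
\]
For fixed $\tau$, the distance $\dw(\Xi_n,\Phi_\tau)$ is of exact order $n^{-1/2}$.
\end{thm}

\begin{proof}
Lengths of edges and radii of circles are Euclidean in this proof.

\emph{Bunches.} Consider a segment $e$ of length $2l$ with endpoints in $\eta$. Such segments have intensity $4\pi l\,\dd l$. On each side of $e$, grow a circular cap with chord $e$ until it hits a point of $\eta$. By the Mecke equation, the two cap areas are independent standard exponential variables. The point hit sees $e$ under an angle smaller than $v$ exactly when the area exceeds $Al^2$, where
\[
A=\frac{\pi-v+\sin v\cos v}{\sin^2v}=\pi v^{-2}(1+O(v^2)).
\]
The centers of the circles for which this happens, if any, form the \emph{bunch} of $e$. If $e$ is a Delaunay edge, its bunch is contained in $X_n$. Every point of $X_n$ lies in such a bunch.

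Let $\nu^0$ be the shape measure of the bunches. In the variable $u=Al^2$, segments have intensity $(2\pi/A)\,\dd u$. So bunches with one and two points have intensities
\[
\frac{2\pi}A\int_0^\infty2e^{-u}(1-e^{-u})\,\dd u=\frac{2\pi}A,
\qquad
\frac{2\pi}A\int_0^\infty e^{-2u}\,\dd u=\frac\pi A .
\]
The area of a cap that contributes to a bunch is $u$ plus a standard exponential variable, and it is at least half the area of the disk. Hence the radii and the diameter of a typical bunch have Gaussian tails, uniformly in $v$. Likewise, a typical two-point bunch has diameter at least $c$ with probability at least $1/2$.

Condition \eqref{eq:S} therefore holds, with the circumradius as stabilization radius, and \eqref{eq:E} is trivial. A triangle has at most two angles smaller than $v$, and the segment of a two-point bunch is a Delaunay edge. Thus $\pi/A\le\gamma_n\le4\pi/A$, and $n\le\gamma_n^{-4}$ for large $n$. We apply the last part of Theorem \ref{th:main}, in which $r$ is of order $\log n$.

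\emph{Bunches and clusters.} Choose $s=C\sqrt{\log n}$ such that the bunches with a radius larger than $s$ have intensity at most $n^{-10}$. Call these \emph{wide}. Call a bunch \emph{bad} if it is wide, if its segment is not a Delaunay edge, or if the bunch of another segment is within distance $r$. We show that bad bunches have intensity $O(v^4(\log n)^4)$.

If the segment is not a Delaunay edge, the minor cap opposite to a point of the bunch is occupied. Its area is at most $\pi l^2$, so this case has intensity $O(A^{-2})=O(v^4)$. A bunch that is not wide has $l\le sv$, and lies within distance $s$ of the midpoint of its segment. By the Mecke equation, pairs of distinct such segments with midpoints within distance $r+2s$ have intensity $O((sv)^4r^2)$, including the pairs with a common endpoint. Finally, by the Cauchy--Schwarz inequality, segments with $l\le sv$ whose midpoint is within distance $r+s$ of a wide bunch have intensity $O(rn^{-5})=O(v^4)$.

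A bunch that is not bad is a small $r$-cluster, and every other point of $X_n$ lies in a bad bunch. Hence
\[
\int\theta(\R^2)\,|\nu-\nu^0|(\dd\theta)\le Cv^4(\log n)^4 .
\]
Write $\Psi_n=\Cl(\Lambda')$. Let $\Lambda''$ be the intensity measure of the rescaled bunches anchored in $W_n$, not restricted to $W_n$. The bunches cut by the boundary of $W_n$ have mean number $O(\sqrt n\,v^2)$. Therefore
\begin{equation}\label{eq:mis}
\int\alpha(\R^2)\,|\Lambda'-\Lambda''|(\dd\alpha)\le C\big(\tau^2(\log n)^4/n+\tau/\sqrt n\big).
\end{equation}

\emph{Upper bound.} By \eqref{eq:main1}, $\dw(\Xi_n,\Psi_n)\le C\tau(\log n)^2/n$. By Lemma \ref{lem:comp} with $m=2\pi n/A\ge c\tau$, the distance from $\Psi_n$ to $\Cl(\Lambda'')$ is at most $C\tau^{-1/2}$ times the right-hand side of \eqref{eq:mis}. Collapsing each bunch of $\Cl(\Lambda'')$ onto its anchor gives a compound Poisson process $\Phi'$ with uniform parameters of masses $2\pi n/A$ and $\pi n/A$. Given their number, the bunches are i.i.d.\ with bounded mean diameter, so this step costs $O(n^{-1/2})$. The two masses are $\tau/2+O(\tau^2/n)$ and $\tau/4+O(\tau^2/n)$, so Lemma \ref{lem:comp} gives $\dw(\Phi',\Phi_\tau)\le C\tau^{3/2}/n$. Adding the four bounds proves the first claim.

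\emph{Lower bound.} Fix $\tau$. By \eqref{eq:main3}, \eqref{eq:mis} and Lemma \ref{lem:comp}, both $\dtv(\Xi_n,\Cl(\Lambda''))$ and $\dtv(\Phi',\Phi_\tau)$ are $O(n^{-1/2})$. Define
\[
f(\mu)=\tfrac12\big(n^{-1/4}-d_0(x_1,x_2)\big)_+\quad\text{if }\mu=\delta_{x_1}+\delta_{x_2},
\]
and $f(\mu)=0$ otherwise. This function is $1$-Lipschitz and bounded by $n^{-1/4}$. Hence
\[
\E f(\Phi_\tau)-\E f(\Xi_n)=\E f(\Phi')-\E f(\Cl(\Lambda''))+O(n^{-3/4}).
\]
Collapsing changes $f$ only when there is exactly one bunch and it has two points. It then increases $f$ by at least $\frac12\min(n^{-1/4},n^{-1/2}D)$, where $D$ is the unscaled diameter of the bunch. The probability that this happens with $D\ge c$ is bounded away from zero. So the difference is at least $c(\tau)n^{-1/2}$ for large $n$.
\end{proof}

\end{document}
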